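# Univoque bases of an arbitrary real number: local dimension, level sets and a zero–infinity law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr U(x)$ be the set of bases in which $x>0$ has a unique expansion. Allaart and Kong computed the local Hausdorff dimension of $\mathscr U(1)$. We compute the one-sided and two-sided local dimensions of $\mathscr U(x)$ for every $x$ and every base, and show that they equal the local Assouad dimensions. This determines exactly where the "variation principle" of Kong, Li, Lü, Wang and Xu fails. We then prove that every level set of the local dimension has packing dimension zero. This gives the Hausdorff and packing measures, for every gauge function, of every positive-dimensional intersection of $\mathscr U(x)$ with an interval.

## 1. Introduction

Fix an integer $M\ge1$ and let $\Omega=\{0,\dots,M\}^{\mathbb N}$. For $q\in(1,M+1]$ and $c\in\Omega$ put $\pi_q(c)=\sum_{i\ge1}c_iq^{-i}$. Let $\mathcal U_q$ be the set of numbers with exactly one preimage under $\pi_q$. For $x>0$ put
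$$\mathscr U(x)=\{q\in(1,M+1]:x\in\mathcal U_q\},\qquad \mathscr U=\mathscr U(1),$$
$$f(x,q)=\lim_{\delta\to0}\dim_H\big(\mathscr U(x)\cap(q-\delta,q+\delta)\big),\qquad g(x,q)=\lim_{\delta\to0}\dim_H\big(\mathcal U_q\cap(x-\delta,x+\delta)\big).$$
Define $f_-$ and $f_+$ like $f$, using $(q-\delta,q)$ and $(q,q+\delta)$ respectively.

### Previous results

The best results I know of are the following.

* Allaart and Kong [AK, Theorem 1], extending [KKLL] and [ABK], computed $f(1,q)$ and $f_\pm(1,q)$ for all $q$. They deduced a formula for $\dim_H(\mathscr U\cap I)$ for every interval $I$. They also showed that the level set $\{q\in\overline{\mathscr U}:f(1,q)=0\}$ has Hausdorff dimension zero.
* For general $x$, Kong, Li, Lü, Wang and Xu [KLLWX, Theorem 1.1] proved the *variation principle* $f(x,q)=g(x,q)$ under the hypothesis $q\notin\overline{\mathscr U}$. Extending [LTW], they showed that $\dim_H\mathscr U(x)=1$ for $x\le1$. They gave upper and lower bounds for this dimension when $x>1$.

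These results do not cover $x\ne1$ with $q\in\overline{\mathscr U}$, and they do not determine the measure in the critical dimension. We settle both questions.

### Notation

We write $\sigma$ for the shift, $\prec$ for lexicographic order, $c|_n=c_1\dots c_n$ and $\overline c=(M-c_i)_i$. For a word $w$, we write $[w]$ for its cylinder and put $\pi_q(w)=\pi_q(w0^\infty)$. The words $w^\pm$ are obtained by changing the last digit of $w$ by $\pm1$.

Let $\alpha(q)$ be the quasi-greedy expansion of $1$, that is, the largest expansion not ending in $0^\infty$. Let $\mathbf V_q$ be the set of $c\in\Omega$ such that, for all $n\ge1$,
$$\sigma^nc\preceq\alpha(q)\ \text{ if }c_n<M,\qquad \sigma^nc\succeq\overline{\alpha(q)}\ \text{ if }c_n>0. \tag{1}$$
We call these the *upper* and *lower conditions at $n$*. With strict inequalities they define $\mathbf U_q$, the set of unique expansions. A word is *$q$-allowed* if it satisfies (1) with $\alpha(q)$ truncated to the relevant length. Put
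$$\widetilde{\mathbf U}_q=\{c:\overline{\alpha(q)}\prec\sigma^nc\prec\alpha(q)\text{ for all }n\ge0\}.$$
For $X\subset\Omega$, let $B_k(X)$ be the set of words of length $k$ occurring in $X$. The entropy of $X$ is $\lim_k k^{-1}\log\#B_k(X)$, and is $0$ if $X$ is empty.

The relative plateaus of [AK], here simply called *plateaus*, form a countable tree of nested intervals $J=[\ell_J,r_J]$. Write $J^\circ=(\ell_J,r_J)$ and $J^\bullet=(\ell_J,r_J]$.

* The root is $[1,M+1]$. For it we put $X_q(J)=\mathbf U_q$, which has the same entropy $H(q)$ as $\widetilde{\mathbf U}_q$.
* Every other plateau is called *proper*. It is generated by a word $\mathbf a=\mathbf a_J$ of length $m=m_J$, with $\alpha(\ell_J)=\mathbf a^\infty$ and $\alpha(r_J)=\mathbf a^+\overline{\mathbf a}^{\,\infty}$. We put $X_q(J)=\widetilde{\mathbf U}_q\cap[\mathbf a^+]$.
* For $q\in J^\bullet$, let $H_J(q)$ be the entropy of $X_q(J)$. The children of $J$ are the maximal nondegenerate intervals on which $H_J$ is constant and positive.

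**Definition.** A word or sequence *enters* a proper plateau $J$ if it contains a block $j\mathbf a_J^+$ with a digit $j<M$, or a block $j\overline{\mathbf a_J^+}$ with a digit $j>0$. Every word and sequence enters the root.

For a $p$-allowed word $w$, let $J(w,p)$ be the smallest plateau $J$ entered by $w$ with $p\in J^\bullet$, and put
$$h(w,p)=H_{J(w,p)}(p).$$
If $w$ is not $p$-allowed, put $h(w,p)=0$.

### New results

Let $x>0$ and $1<q<M+1$. There is at most one $d\in\mathbf V_q$ with $\pi_q(d)=x$. If there is none, then $f$, $f_\pm$ and $g$ all vanish at $(x,q)$ (see §3). In Theorems A and B we assume that $d$ exists. We call $d$ *blocked* if $d=M^\infty$, or if $d=u\alpha(q)$ for a nonempty word $u$ whose last digit is less than $M$.

**Theorem A (local dimension).**

1. If $d$ is not blocked, then
$$f(x,q)=\frac{\inf\{H_J(q):\ q\in J^\circ,\ d\text{ enters }J\}}{\log q}.$$
If $d$ is blocked, the same formula holds with $J^\bullet$ in place of $J^\circ$.
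2. If $d$ is blocked, then $f_+(x,q)=0$. Otherwise
$$f_+(x,q)=\frac{\inf\{H_J(q):\ q\in J^\circ,\text{ and }d\text{ enters }J\text{ or ends in }\mathbf a_J^\infty\}}{\log q}.$$
3. For large $n$ with $d_n>0$, put $w_n=(d|_n)^-$ and define $p_n$ by $\pi_{p_n}(d|_n)=x$. Then, along these $n$,
$$f_-(x,q)=\frac{\limsup_n h(w_n,p_n)}{\log q}.$$
4. The values of $f$ and $f_\pm$ are unchanged if Hausdorff dimension is replaced by Assouad dimension $\dim_A$. Hence the same is true for packing and box dimension.

At the remaining base $q=M+1$ we have $f=g=1$ for $x\le1$ and $f=g=0$ for $x>1$.

For $x=1$ and $q\in\overline{\mathscr U}$, the sequence $d=\alpha(q)$ enters every $J$ with $q\in J^\circ$. In that case (1) and (2) of Theorem A reduce to the formulas of [AK].

**Theorem B (the variation principle).** We have
$$g(x,q)=\frac{\inf\{H_J(q):q\in J^\bullet,\ d\text{ enters }J\}}{\log q}\le f(x,q).$$
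The inequality is strict if and only if all of the following hold:

* $q=r_K$ for a proper plateau $K$ entered by $d$;
* $d$ is not blocked;
* $\mathbf a_K$ is not the one-digit word $(M+1)/2$.

*Example.* Let $M=1$ and $\alpha(q)=111(001)^\infty$, so that $q\approx1.8713$. This is the right endpoint of the plateau generated by $110$, on which $H=\log\frac{1+\sqrt5}2$. For $x=\pi_q((000111)^\infty)$ we get
$$f(x,q)=\frac{\log\frac{1+\sqrt5}{2}}{\log q}\approx0.768,\qquad g(x,q)=\frac{\log2}{3\log q}\approx0.369 .$$

The next two theorems, like Theorem A(4), strengthen [AK] even when $x=1$.

**Theorem C (level sets).** For every $x>0$ and every $s\ge0$, the set $\{q\in\overline{\mathscr U(x)}:f(x,q)=s\}$ has packing dimension zero. For $s>0$, so does the union of these sets over all $x$, and so does $\{q:\dim_H\mathcal U_q=s\}$.

A *gauge* is a continuous nondecreasing function $\phi:(0,\infty)\to(0,\infty)$ with $\phi(0+)=0$. We write $\mathcal H^\phi$ and $\mathcal P^\phi$ for the associated Hausdorff and packing measures.

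**Theorem D (intervals and gauges).** Let $x>0$, let $I\subset(1,M+1]$ be a nondegenerate interval, and let $E=\mathscr U(x)\cap I$. The Hausdorff, packing, box and Assouad dimensions of $E$ all equal
$$s=\sup_{q\in\operatorname{int}I}f(x,q).$$
If $s>0$, then for every gauge $\phi$,
$$\mathcal H^\phi(E)=0\iff\limsup_{\varrho\to0}\frac{\log\phi(\varrho)}{\log\varrho}\ge s,\qquad \mathcal P^\phi(E)=0\iff\liminf_{\varrho\to0}\frac{\log\phi(\varrho)}{\log\varrho}\ge s .$$
Whenever one of these measures is nonzero on $E$, it is not $\sigma$-finite on $E$. In particular $\mathcal H^s(E)=\mathcal P^s(E)=0$, and $E$ has no exact gauge.

## 2. Results used

The following two facts are standard; see [BK] and [dVKL].

**(F1)** The map $\alpha$ is strictly increasing and left-continuous, and $\sigma^n\alpha(q)\preceq\alpha(q)$ for all $n$. In particular $\mathbf V_p\subset\mathbf U_q$ for $p<q$. A sequence $c$ lies in $\mathbf V_q$ if and only if
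$$\pi_q(\sigma^nc)\le1\text{ whenever }c_n<M,\qquad \pi_q(\overline{\sigma^nc})\le1\text{ whenever }c_n>0 .$$
The strict versions of these inequalities characterize $\mathbf U_q$.

**(F2)** If $p\in\overline{\mathscr U}$, then $\sigma^n\alpha(p)\succ\overline{\alpha(p)}$ for all $n\ge0$. If $p\ge q_{KL}:=\min\mathscr U$, then $\alpha_1(p)>M/2$.

We also use the following results on plateaus, which build on [ABBK]. Numbering in [AK] refers to the arXiv version.

**(P1)** [AK, Theorems 2 and 3, Proposition 3.8] The function $H_J$ is continuous and nondecreasing on $J^\bullet$, and is locally constant off $\overline{\mathscr U}$. The children of $J$ are pairwise disjoint and lie in $J^\circ$. Proper plateaus lie to the right of $q_{KL}$, and their right endpoints belong to $\mathscr U$.

**(P2)** [AK, Theorems 1 and 3] Suppose that $p\in J^\bullet$, that $H_J(p)>0$, and that $p\notin K^\bullet$ for every child $K$ of $J$. Then $p\in\overline{\mathscr U}$ and $f_-(1,p)=H_J(p)/\log p$.

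**(P3)** [AK, Propositions 3.1, 3.4 and 3.8] Let $J$ be proper and $q\in J^\bullet$. Every sequence in $X_q(J)$ is a concatenation of blocks of length $m$ subject to two rules:

* $\mathbf a^+$ and $\overline{\mathbf a}$ are followed by $\overline{\mathbf a}$ or $\overline{\mathbf a^+}$;
* $\overline{\mathbf a^+}$ and $\mathbf a$ are followed by $\mathbf a$ or $\mathbf a^+$.

If $q\in\overline{\mathscr U}\cap J^\circ$, then $\alpha(q)$ also has this form. Replace $\mathbf a^+,\overline{\mathbf a}$ by $1$ and $\overline{\mathbf a^+},\mathbf a$ by $0$ in $\alpha(q)$. The result is $\alpha^*(\hat q)$ for some $\hat q\in\overline{\mathscr U^*}\setminus\{2\}$, and $H_J(q)=H^*(\hat q)/m$. Here stars refer to the alphabet $\{0,1\}$. Finally, $H_J\le H_J(r_J)=(\log2)/m$.

**(P4)** [ABK, Lemma 3.1; AK, Example 4.7] If $K$ is a child of $J$, then $H_J(r_K)\ge H_K(r_K)$. Equality holds exactly when $M\ge3$ is odd and $\mathbf a_K$ is the digit $(M+1)/2$.

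**(P5)** [KKL, AK2] For $q<M+1$ we have $\dim_H\mathcal U_q=H(q)/\log q<1$.

If $K\subsetneq J$ are proper plateaus, then $\alpha(\ell_K)$ and $\alpha(r_K)$ both begin with $\mathbf a_J^+$. So $\mathbf a_J^+$ is a proper prefix of $\mathbf a_K^+$. Consequently, for any plateaus $K\subset J$, entering $K$ implies entering $J$, and $H_K\le H_J$ on $K^\bullet$.

## 3. From sequences to bases

**Lemma 1.** Fix $x>0$ and $1<\beta<\gamma<M+1$. Let $n$ denote the first position at which $c$ and $c'$ differ. The implied constants below depend only on $x,\beta,\gamma,M$.

(a) If $p\in[\beta,\gamma]$ and $c\prec c'$ lie in $\mathbf V_p$, then $\pi_p(c')-\pi_p(c)\asymp p^{-n}$.

(b) Suppose $\beta\le p<p'\le\gamma$, $c\in\mathbf V_p$, $c'\in\mathbf V_{p'}$ and $\pi_p(c)=\pi_{p'}(c')=x$. Then $c\prec c'$ and $p'-p\asymp (p')^{-n}$.

This is a slightly sharper form of [KLLWX, Proposition 3.1].

*Proof.* (a) The upper bound is clear. Since $c_n<M$ and $c'_n>0$, (F1) gives
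$$\pi_p(c')-\pi_p(c)\ge p^{-n}\big(1-\pi_p(\sigma^nc)+\pi_p(\sigma^nc')\big)\ge p^{-n}\Big(\frac M{\gamma-1}-1\Big).$$

(b) The number $\pi_{p'}(c')-\pi_{p'}(c)=\pi_p(c)-\pi_{p'}(c)$ lies between $x(1-p/p')$ and $M(p'-p)/(\beta-1)^2$. Apply (a) in base $p'$. ∎

In particular, $\pi_p$ is injective on $\mathbf V_p$ when $p<M+1$. Let
$$\mathscr V(x)=\{p\in(1,M+1):x\in\pi_p(\mathbf V_p)\}.$$
For $p\in\mathscr V(x)$, the *code* $c(p)$ is the expansion of $x$ that lies in $\mathbf V_p$. By Lemma 1(b), the code is a continuous and strictly increasing function of $p$. For $x=1$ and $p\in\overline{\mathscr U}$ it is $\alpha(p)$.

By (F1), the set of pairs $(c,p)$ with $c\in\mathbf V_p$ is closed. So $\mathscr V(x)$ is closed in $(1,M+1)$, and $\pi_q(\mathbf V_q)$ is compact. This proves that $f=f_\pm=g=0$ when $d$ does not exist.

If $p\in\mathscr V(x)\setminus\mathscr U(x)$, then one of the inequalities in (F1) is an equality. Hence $x=\pi_p(u)$ or $x=\pi_p(uM^\infty)$ for some word $u$. There are only countably many such $p$, so $\mathscr U(x)$ is a Borel set.

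Let $\dim_\Omega$ be Hausdorff dimension on $\Omega$ for the metric $e^{-n}$, with $n$ as in Lemma 1. For $E\subset\mathscr V(x)\cap[\beta,\gamma]$, Lemma 1(b) gives
$$\frac{\dim_\Omega c(E)}{\log\gamma}\le\dim_HE\le\frac{\dim_\Omega c(E)}{\log\beta}. \tag{2}$$

For $S\subset\Omega$, let $N_k(S)$ be the maximum, over all words $v$, of the number of prefixes of length $|v|+k$ of sequences in $S\cap[v]$. Put
$$\operatorname{gr}(S)=\limsup_k k^{-1}\log^+N_k(S).$$
Clearly $\dim_\Omega S\le\operatorname{gr}(S)$.

A *branch* of a sequence $d$ is a word $d|_{n-1}\,j$ with $j\ne d_n$. A word extending a given prefix of $d$ by $k$ digits either is a prefix of $d$ or begins with one of $Mk$ branches. Therefore
$$N_k(S)\le1+Mk\sup\{N_k(S\cap[w]):w\text{ a branch of }d\}. \tag{3}$$

Recall that $\dim_AE$ is the infimum of the numbers $t$ with the following property. There is $C$ such that, for all $0<\varrho<R$, every subset of $E$ of diameter at most $R$ can be covered by $C(R/\varrho)^t$ intervals of length $\varrho$. Assouad dimension is finitely stable, and it dominates upper box dimension on bounded sets.

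**Lemma 2.** If $E\subset\mathscr V(x)\cap[\beta,\gamma]$, then $\dim_AE\le\operatorname{gr}(c(E))/\log\beta$.

*Proof.* Let $F\subset E$ have at least two points and diameter at most $R$. Let $n$ be the length of the longest common prefix of its codes. By Lemma 1(b), some $p_0\in F$ satisfies $p_0^{-n}\le CR$, and every $p\in F$ satisfies $|p-p_0|\le C\beta^{-n}$. Since $n\beta^{-n}$ is bounded, it follows that $p^{-n}\le C'R$ for all $p\in F$.

By Lemma 1(b) again, points of $F$ whose codes share $n+k$ digits are within $C''R\beta^{-k}$ of each other. So, for every $k$, the set $F$ is covered by $N_k(c(E))$ intervals of that length. ∎

## 4. The dimension of a cylinder

We first record a consequence of (1):
$$\text{if }c\in\mathbf U_p\text{ and }c|_n\ne M^n,\text{ then }\sigma^nc\prec\alpha(p). \tag{4}$$
Indeed, let $i\le n$ be the last index with $c_i<M$. Then $\sigma^nc\preceq M^{n-i}\sigma^nc=\sigma^ic\prec\alpha(p)$. The reflected statement holds when $c|_n\ne0^n$.

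**Lemma 3.** If $w$ enters $J$ and $p\in J^\bullet$, then
$$N_k(\mathbf U_p\cap[w])\le\#B_k(X_p(J)).$$
If $J$ is proper, then also $N_k(\mathbf U_p\cap[w])\le4\cdot2^{k/m_J}$.

*Proof.* For the root there is nothing to prove. Let $J$ be proper. By symmetry, assume that $w_n<M$ and that this digit is followed in $w$ by $\mathbf a^+$.

Let $c\in\mathbf U_p\cap[w]$. Then $c_n<M$ and $c_{n+1}=\alpha_1(p)>M/2$. So (4) and its reflection show that $\sigma^nc\in X_p(J)$. This gives the first bound.

For the second bound, $k$ consecutive positions meet at most $k/m+2$ of the blocks in (P3). Given its predecessor, each block has at most two possible values. ∎

**Lemma 4.** Let $K$ be a proper plateau and $p\in K^\bullet$. A $p$-allowed word is $\ell_K$-allowed if and only if it does not enter $K$.

*Proof.* Write $\mathbf a=\mathbf a_K$. A word entering $K$ violates (1) for $\alpha(\ell_K)=\mathbf a^\infty$.

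Conversely, suppose the word does not enter $K$. Since $\alpha(p)$ begins with $\mathbf a^+$, the $m$ digits following any digit less than $M$ form a block $\preceq\mathbf a$. (We truncate if the word ends sooner.) If this block equals $\mathbf a$, its last digit is less than $M$, and we repeat the argument. This proves the upper conditions. The lower conditions follow by reflection. ∎

**Lemma 5.** Let $p\in\overline{\mathscr U}$, and let $w$ be a $p$-allowed word containing a digit less than $M$. Then $w$ has a prefix $u$, with last digit less than $M$, such that
$$u\alpha(r)\in\mathbf V_r\cap[w]$$
for $r=p$ and for all $r\in\overline{\mathscr U}\cap(1,p)$ sufficiently close to $p$.

*Proof.* Write $n=|w|$ and $\alpha=\alpha(p)$. Let $k\le n$ be the least index such that $w_k<M$ and $w_{k+1}\dots w_n=\alpha|_{n-k}$. Such an index exists: the last index with $w_k<M$ qualifies, because $w$ is allowed. Put $u=w|_k$ and $t=u\alpha$. Then $t\in[w]$.

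The upper conditions for $t$ at positions $i<k$ hold strictly, by the minimality of $k$.

For the lower conditions, let $i<k$ and $w_i>0$. Then $w_{i+1}\dots w_k\succeq\overline{\alpha|_{k-i}}$. Also $\alpha\succ\overline{\sigma^{k-i}\alpha}$ by (F2). Hence $\sigma^it\succ\overline\alpha$.

By left-continuity, these finitely many strict inequalities persist when $\alpha$ is replaced by $\alpha(r)$ with $r\le p$ close to $p$. So does membership in $[w]$. The conditions for $u\alpha(r)$ at positions $i\ge k$ follow from (F1) and (F2). ∎

The next proposition places a copy of a piece of $\mathscr U$ inside a cylinder. The explicit form of this copy will let us change the base in §5.

**Proposition 6.** Let $p<M+1$.

(a) Suppose that $w$ contains a digit less than $M$ and that $h(w,p)>0$. Then there are a prefix $u$ of $w$, with last digit less than $M$, and a set $R\subset\mathscr U\cap(1,p)$ such that
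$$u\alpha(r)\in\mathbf V_r\cap[w]\quad(r\in R),\qquad \dim_\Omega\{u\alpha(r):r\in R\}\ge h(w,p).$$

(b) For every nonempty word $w$, we have $\dim_\Omega(\mathbf U_p\cap[w])=h(w,p)$.

*Proof.* (a) Let $J=J(w,p)$. If $p\in K^\bullet$ for a child $K$ of $J$, put $p^*=\ell_K$. Otherwise put $p^*=p$. In the first case $w$ does not enter $K$, so Lemma 4 applies. Thus in both cases $w$ is $p^*$-allowed and $H_J(p^*)=h(w,p)$.

By (P2), $p^*\in\overline{\mathscr U}$ and $f_-(1,p^*)\log p^*=h(w,p)$. Apply Lemma 5 at $p^*$, and take $R=\mathscr U\cap(p^*-\delta,p^*)$ with $\delta$ small. For every $0<\delta'<\delta$, inequality (2) with $x=1$ gives
$$\dim_\Omega\alpha(R)\ge f_-(1,p^*)\log(p^*-\delta').$$
Let $\delta'\to0$. Prefixing by $u$ does not change the dimension.

(b) The upper bound follows from Lemma 3, since $\mathbf U_p\cap[w]$ is empty when $w$ is not allowed. The lower bound follows from (a), since $\mathbf V_r\subset\mathbf U_p$ for $r<p$. For $w=M^n$, reflect first. ∎

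## 5. Proofs of Theorems A and B

Fix $x$, $q$ and $d$ as in the statements. By Lemma 1(a) and Proposition 6(b),
$$g(x,q)\log q=\lim_nh(d|_n,q)=\inf\{H_J(q):q\in J^\bullet,\ d\text{ enters }J\}. \tag{5}$$

All lower bounds below use one observation. Call $c$ *good* if there is a base $r$ with $c\in\mathbf V_r$ and $\pi_r(c)>x$. Given a small $\delta>0$, choose $N$ so large that, for every $c\in[d|_N]$, the equation $\pi_P(c)=x$ has a root $P(c)\in(q-\delta,q+\delta)$. If $c$ is good, then $P(c)>r$, so $c\in\mathbf U_{P(c)}$. Thus $P(c)$ belongs to $\mathscr U(x)$ and has code $c$. By (2), every set $S\subset[d|_N]$ of good sequences satisfies
$$P(S)\subset\mathscr U(x)\cap(q-\delta,q+\delta),\qquad \dim_HP(S)\ge\frac{\dim_\Omega S}{\log(q+\delta)}. \tag{6}$$
Since codes are increasing, $P(c)<q$ if $c\prec d$, and $P(c)>q$ if $c\succ d$.

Next, let $u$ be a prefix of $d$ with last digit less than $M$, and let $r<q$. Then (F1) gives
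$$\pi_r(u\alpha(r))=\pi_r(u^+)>\pi_q(u^+)\ge x. \tag{7}$$

We prove lower bounds for $\dim_H$ and matching upper bounds for $\dim_A$. This also proves Theorem A(4).

### 5.1. The left side

The sequence $d$ has infinitely many nonzero digits, because $x>0$ and $q<M+1$. So $p_n<q$ and $p_n\to q$. Put $L=\limsup_n h(w_n,p_n)$.

*Lower bound.* Let $n$ be large with $h(w_n,p_n)>0$, and apply Proposition 6(a) to $(w_n,p_n)$. All the resulting sequences $u\alpha(r)$ are good. If $|u|<n$, this follows from (7). If $u=w_n$, then
$$\pi_r(u\alpha(r))=\pi_r(d|_n)>x,$$
because $r<p_n$. These sequences begin with $d|_{n-1}$ and are $\prec d$. Hence (6) gives $f_-\ge L/\log q$.

*Upper bound.* Let $S$ be the set of codes of $\mathscr U(x)\cap(q-\delta,q)$. Let $c=c(p)\in S$ first differ from $d$ at position $n$. Then $c_n<d_n$, and $n$ is uniformly large when $\delta$ is small. We have $x=\pi_p(c)<\pi_p(d|_n)$, so $p<p_n$ and $c\in\mathbf U_{p_n}$.

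We claim that $c'=w_n\sigma^nc$ also lies in $\mathbf U_{p_n}$.

* The conditions at positions $i\ge n$ follow from (4) and its reflection, since $c|_n$ is neither $0^n$ nor $M^n$.
* The lower conditions at positions $i<n$ persist, since no digit has decreased.
* If $i<n$ and $d_i<M$, then by (7),
$$\pi_{p_n}(c')<\pi_{p_n}(d|_n)=x<\pi_{p_n}((d|_i)^+).$$
Hence $\pi_{p_n}(\sigma^ic')<1$.

By (F1) the claim follows. Consequently every branch $w$ of length $n$ whose cylinder meets $S$ satisfies
$$N_k(S\cap[w])\le N_k(\mathbf U_{p_n}\cap[w_n]).$$

Fix $\theta>L$. We bound the right side by $Ce^{\theta k}$, uniformly for large $n$. We may assume that $w_n$ is $p_n$-allowed. Put $J_n=J(w_n,p_n)$.

If $J_n$ is proper and $m_{J_n}\ge(\log2)/\theta$, Lemma 3 gives the bound $4e^{\theta k}$.

Only finitely many other plateaus exist. After discarding finitely many $n$, each such plateau $J$ that occurs among the $J_n$ occurs infinitely often. Then $q\in J^\bullet$, and $H_J(q)\le L$ by continuity. Lemma 3 now gives the bound $\#B_k(X_q(J))\le Ce^{\theta k}$.

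By (3), $\operatorname{gr}(S)\le\theta$ for small $\delta$. Lemma 2 completes the proof of Theorem A(3).

### 5.2. The right side

Suppose first that $d$ is blocked. If $d=M^\infty$, then $x$ has no expansion in any base $p>q$. If $d=u\alpha(q)$, then the code of any $p\in\mathscr U(x)$ slightly larger than $q$ would begin with $u$. This would give $x<\pi_p(u^+)<\pi_q(u^+)=x$. In both cases $\mathscr U(x)\cap(q,q+\delta)$ is empty for small $\delta$.

Now suppose that $d$ is not blocked. Let $\mathcal J$ be the family of plateaus in Theorem A(2).

*Upper bound.* Let $J\in\mathcal J$, and take $\delta$ small with $q+\delta\in J^\circ$. A code $c$ of a point of $\mathscr U(x)\cap(q,q+\delta)$ lies in $\mathbf U_{q+\delta}$ and satisfies $c\succ d$. It first differs from $d$ at a uniformly large position $n$.

We claim that $c|_n$ enters $J$. This is clear if $d$ enters $J$. Otherwise $d$ ends in $\mathbf a^\infty$, and position $n$ lies in a copy of $\mathbf a$ preceded by the digit $a_m<M$. The corresponding block of $c$ is $\succ\mathbf a$ and $\preceq\mathbf a^+$. So it equals $\mathbf a^+$ and ends at position $n$, which proves the claim.

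Lemma 3, inequality (3) and Lemma 2 now give
$$\dim_A\big(\mathscr U(x)\cap(q,q+\delta)\big)\le H_J(q+\delta)/\log q .$$
Let $\delta\to0$.

*Lower bound.* We may assume that the infimum is positive. Since $H_J\le(\log2)/m_J$ for proper $J$, the chain $\mathcal J$ is then finite. Let $J$ be its smallest member.

If $q\in K_0^\circ$ for a child $K_0$ of $J$, put $p^*=\ell_{K_0}$. Otherwise put $p^*=q$. By (P1) and (P2), $p^*\in\overline{\mathscr U}$. Moreover, $d\in\mathbf V_{p^*}$, and $d$ is not of the form $u\alpha(p^*)$ with the last digit of $u$ less than $M$. In the first case these two assertions follow from $K_0\notin\mathcal J$ and Lemma 4. In the second case they hold by hypothesis.

For large $n$, Lemma 5 gives $t=u\alpha(p^*)\in\mathbf V_{p^*}\cap[d|_n]$. By the two assertions, $t\succ d$. So $\pi_q(t)>x$ by Lemma 1(a). Choose a prefix $v$ of $t$ with $|v|\ge n$ and $\pi_q(v)>x$. Then choose $p\in J^\circ$ with $p>q$ and $\pi_p(v)>x$. Every sequence in $\mathbf U_p\cap[v]$ is good and has root $P(c)>p>q$.

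Since $v$ is $p^*$-allowed, any child $K$ of $J$ entered by $v$ has $\ell_K<p^*$. By the choice of $p^*$, this forces $r_K\le q<p$. Thus $J(v,p)\supset J$, and Proposition 6(b) gives
$$\dim_\Omega(\mathbf U_p\cap[v])\ge H_J(p)\ge H_J(q).$$
Now (6) gives $f_+\ge H_J(q)/\log q$. This proves Theorem A(2).

### 5.3. The two-sided formula

By Proposition 6(b), $h(w_n,p_n)\le h(d|_{n-1},q)$. Hence $f_-\le g$.

Next we show that $f\ge g$. We may assume $g>0$. If $d\ne M^\infty$, apply Proposition 6(a) to $(d|_n,q)$ for large $n$. The resulting sequences are good by (7), so (5) and (6) give $f\ge g$.

If $d=M^\infty$, then $w_n=M^{n-1}(M-1)$ is $p_n$-allowed and enters no proper plateau. Theorem A(3) then gives $f_-=H(q)/\log q\ge g$.

Since $f=\max(f_-,f_+)$, we conclude that
$$f=\max(g,f_+).$$
If $d$ is blocked, this gives $f=g$, as claimed.

Suppose $d$ is not blocked, and let $g^\circ$ be the right side of the formula in Theorem A(1). Comparing the families in the infima shows that $g\le g^\circ$ and $f_+\le g^\circ$. There are two cases.

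* If $q$ is not the right endpoint of a plateau entered by $d$, then $g=g^\circ$. Hence $f=g=g^\circ$.
* Suppose $q=r_K$ and $d$ enters $K$. The plateaus containing $q$ in their interior are exactly the strict ancestors of $K$, and $d$ enters all of them. With $J$ the parent of $K$, we get
$$f=f_+=g^\circ=\frac{H_J(r_K)}{\log q},\qquad g=\frac{H_K(r_K)}{\log q}.$$

This proves Theorem A(1). Together with (5) and (P4), it also proves Theorem B. ∎

*The base $M+1$.* For $\gamma<M+1$, Theorem A and (P5) give
$$\dim_H(\mathscr U(x)\cap(1,\gamma])\le\max_{p\le\gamma}\frac{H(p)}{\log p}<1.$$
For $x\le1$ we have $\dim_H\mathscr U(x)=1$ by [KLLWX], so $f(x,M+1)=1$. For $x>1$ we have $\mathscr U(x)\subset(1,1+M/x]$, so $f(x,M+1)=0$. The same values hold for $g$, since $\mathcal U_{M+1}$ is $[0,1]$ minus a countable set.

## 6. Level sets

The proof of Theorem C compares two scales. The sequence $\alpha(q)$ is an itinerary of a piecewise linear map of slope $e^{H(q)}$. On a level set this slope equals $q^s$, which is smaller than $q$. On the other hand, the first $n$ digits determine $q$, and hence the slope, to within about $q^{-n}$. This leaves almost no freedom for the digits that follow.

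The first step is a form of the Milnor–Thurston kneading identity [MT]; see [BSV] for lexicographic shifts. We give a short proof of the version we need.

**Lemma 7.** Let $q\in\overline{\mathscr U}$ with $q<M+1$ and $\lambda=e^{H(q)}>1$. Put $e_i=\alpha_i(q)-M/2$ and $y_n=\sum_{i\ge1}e_{n+i}\lambda^{-i}$. Then
$$y_0=\tfrac12,\qquad |y_n|\le\tfrac12,\qquad y_n=\lambda y_{n-1}-e_n\quad(n\ge1).$$

*Proof.* Write $\alpha=\alpha(q)$. Let $W_n$ be the set of words of length $n$ all of whose suffixes $v$ satisfy $\overline{\alpha|_{|v|}}\preceq v\preceq\alpha|_{|v|}$. Put $b_n=\#W_n$, with $b_0=1$.

Applying Lemma 5 to $0w$, for $w\in W_n$, shows that
$$B_n(\widetilde{\mathbf U}_q)\subset W_n\subset B_n(\mathbf V_q)\subset B_n(\mathbf U_p)\qquad(p>q).$$
By continuity of $H$, we get $b_n^{1/n}\to\lambda$. The sequence $(b_n)$ is submultiplicative, so $b_n\ge\lambda^n$. Thus $B(t)=\sum_n b_nt^n$ converges for $0<t<1/\lambda$ and tends to infinity as $t\uparrow1/\lambda$.

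Number $W_n$ increasingly from $1$ to $b_n$, and let $\operatorname{rk}(w)$ be the number of $w$ minus $(b_n+1)/2$. By reflection symmetry, $W_{n+1}$ is obtained from the ordered set $\{0,\dots,M\}\times W_n$ by deleting equally many elements at the two ends. Hence
$$\operatorname{rk}(jw)=(j-M/2)b_n+\operatorname{rk}(w)\qquad(jw\in W_{n+1}).$$
By (F1) and (F2), the word $\alpha_{k+1}\dots\alpha_{k+n}$ belongs to $W_n$. Its rank is $\sum_{i=1}^ne_{k+i}b_{n-i}$, so
$$-\frac{b_n-1}2\le\sum_{i=1}^ne_{k+i}\,b_{n-i}\le\frac{b_n-1}2 .$$
Equality holds on the right when $k=0$, since $\alpha|_n$ is the largest word of $W_n$.

Multiply by $t^n$, sum over $n\ge0$, and divide by $B(t)$. This gives
$$\Big|\sum_{i\ge1}e_{k+i}t^i\Big|\le\frac12-\frac1{2(1-t)B(t)},$$
and for $k=0$ the sum itself equals the right side. Let $t\uparrow1/\lambda$. The recursion is immediate from the definition of $y_n$. ∎

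**Proposition 8.** For every plateau $J$ and every $s>0$, the set
$$Z=\{q\in J^\bullet:H_J(q)=s\log q\}$$
has packing dimension zero.

*Proof.* **Step 1: the linear model.** Put $m=1$ if $J$ is the root, and $m=m_J$ otherwise. Put $\lambda(q)=q^{ms}$. Let $Z'$ be the set of $q\in Z\cap\overline{\mathscr U}\cap J^\circ$ for which $\lambda(q)$ is transcendental. By (P1), $Z\setminus Z'$ is countable. We may assume $Z'\ne\emptyset$, and then $s<1$ by (P5).

For $q\in Z'$, apply Lemma 7 to $q$ if $J$ is the root. Otherwise apply it to the base $\hat q$ of (P3), with alphabet $\{0,1\}$. In both cases the slope is $e^{mH_J(q)}=\lambda(q)$. We obtain digits $e_n(q)$ and points $y_n(q)\in[-\frac12,\frac12]$ with
$$y_0(q)=\tfrac12,\qquad y_n(q)=\lambda(q)y_{n-1}(q)-e_n(q).$$
The digits lie in a fixed finite set $D\subset\frac12\mathbb Z$ whose elements differ by integers. The first $n$ of them determine the first $mn$ digits of $\alpha(q)$.

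Fix $q_0\in Z'$ and an integer $k\ge1$, and put $\lambda_0=\lambda(q_0)$.

**Step 2: at most two itineraries.** Call $\epsilon_1\dots\epsilon_k\in D^k$ a *$\lambda$-itinerary* of $z_0\in[-\frac12,\frac12]$ if the points $z_i=\lambda z_{i-1}-\epsilon_i$, for $1\le i\le k$, all lie in $[-\frac12,\frac12]$.

Every point has at most two $\lambda_0$-itineraries. Indeed, given $z_{i-1}$, there is more than one choice of $\epsilon_i$ only when there are exactly two, and these give $z_i=\pm\frac12$. After that, each later $z_j$ is the value at $\lambda_0$ of a nonconstant rational polynomial. Since $\lambda_0$ is transcendental, $z_j\ne\pm\frac12$, and no further choice occurs.

It follows that there is $\eta>0$ with the following property.

> (∗) For every interval $Y$ of length $\eta$, at most two words in $D^k$ occur as $\lambda$-itineraries of points of $Y$ with $|\lambda-\lambda_0|\le\eta$.

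Otherwise let $\eta\to0$, and pass to a subsequence along which three distinct words are fixed and the intervals converge to a point. That point would have three $\lambda_0$-itineraries.

**Step 3: counting.** Since $s<1$, we can choose $\Lambda,\Theta$ with $\lambda_0<\Lambda<\Theta<q_0^m$. Take a small neighbourhood $W$ of $q_0$ on which $|\lambda(q)-\lambda_0|\le\eta$, $\lambda(q)\le\Lambda$ and $q^m\ge\Theta$.

Suppose $q,q'\in Z'\cap W$ have the same digits $e_1,\dots,e_n$. Lemma 1(b) with $x=1$ gives $|q-q'|\le C\Theta^{-n}$. Hence $|\lambda(q)-\lambda(q')|\le C'\Theta^{-n}$. For $i\le n$, the recursion gives
$$|y_i(q)-y_i(q')|\le\Lambda\,|y_{i-1}(q)-y_{i-1}(q')|+\tfrac12|\lambda(q)-\lambda(q')| .$$
Therefore $|y_n(q)-y_n(q')|\le C''(\Lambda/\Theta)^n$. This is at most $\eta$ for all $n\ge n_0$, for a suitable $n_0$.

By (∗), each digit prefix of length $n\ge n_0$ has at most two continuations of length $k$ among the points of $Z'\cap W$. So, for every $j$, the set $Z'\cap W$ is covered by $O(2^j)$ intervals of length $O(\Theta^{-jk})$. Since $\Theta>\lambda_0\ge q_{KL}^s$,
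$$\overline{\dim}_B(Z'\cap W)\le\frac{\log2}{ks\log q_{KL}} .$$
Countably many such neighbourhoods cover $Z'$, so $\dim_PZ'$ satisfies the same bound. Let $k\to\infty$. ∎

**Proof of Theorem C.** The single base $M+1$ can be ignored.

Suppose $f(x,q)=s>0$. Since $H_J\le(\log2)/m_J$ for proper $J$, the infimum in Theorem A(1) is over finitely many plateaus. So $H_J(q)=s\log q$ for some $J$ with $q\in J^\bullet$. Thus $q$ lies in a countable union of the sets of Proposition 8, and this union does not depend on $x$. The statement about $\dim_H\mathcal U_q$ is Proposition 8 for the root.

Now let $s=0$ and $\varepsilon>0$. By Theorem A(4), each point of the level set has a neighbourhood in which $\mathscr U(x)$, and hence its closure, has upper box dimension less than $\varepsilon$. Countably many such neighbourhoods cover the level set. So its packing dimension is at most $\varepsilon$. ∎

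## 7. Proof of Theorem D

**Dimensions.** Countable stability of Hausdorff dimension gives $\dim_HE=s$. It remains to show that $\dim_AE\le s$.

The set $\mathscr U(x)$ is bounded away from $1$. Indeed, when $M/(p-1)>\max(2,x)$, (F1) and (4) give $\mathbf U_p=\{0^\infty,M^\infty\}$, so $p\notin\mathscr U(x)$.

If $\sup I=M+1$ and $x\le1$, then $s=1$ and there is nothing to prove. Otherwise $\overline E$ is a compact subset of $(1,M+1)$. Let $\varepsilon>0$. At each point of $\overline E$, apply Theorem A(4), using the one-sided version at an endpoint of $I$. This gives a neighbourhood in which $E$ has Assouad dimension less than $s+\varepsilon$. Compactness and finite stability give $\dim_AE\le s+\varepsilon$.

**Zero measure.** Let $s>0$. Every interior point of $I$ has $f\le s$. Those with $f<s$ have neighbourhoods in which $E$ has upper box dimension less than $s$. By Theorem C, the remaining points of $E$ form a set of packing dimension zero. Hence
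$$E=\bigcup_{j\ge1}E_j\qquad\text{with }\overline{\dim}_BE_j<s\text{ for every }j.$$

Fix $j$, and choose $t,t'$ with $\overline{\dim}_BE_j<t<t'<s$.

If $\limsup\log\phi(\varrho)/\log\varrho\ge s$, there are arbitrarily small $\varrho$ with $\phi(\varrho)\le\varrho^{t'}$. Covering $E_j$ by at most $\varrho^{-t}$ intervals of length $\varrho$ shows that $\mathcal H^\phi(E_j)=0$.

If the lower limit is at least $s$, then $\phi(\varrho)\le\varrho^t$ for all small $\varrho$. So $\mathcal P^\phi(E_j)\le\mathcal P^t(E_j)=0$.

**Failure of $\sigma$-finiteness.** Suppose the relevant upper or lower limit is less than $s$, and choose $t$ strictly between it and $s$. The set $E$ is Borel. So Frostman's lemma [Ma, Theorem 8.8] gives a probability measure $\mu$ on $E$ with $\mu(Y)\le C|Y|^t$ for all intervals $Y$. It suffices to show that sets of finite $\mathcal H^\phi$-measure, respectively finite $\mathcal P^\phi$-measure, are $\mu$-null.

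In the Hausdorff case, $\varrho^t/\phi(\varrho)\to0$, and the assertion is immediate.

In the packing case, a set of finite measure is covered by countably many sets $F$ of finite packing premeasure. For such an $F$ and small $\varrho$, a maximal disjoint family of intervals of length $\varrho$ centred in $F$ has $O(1/\phi(\varrho))$ members. The doubled intervals cover $F$. So the outer $\mu$-measure of $F$ is $O(\varrho^t/\phi(\varrho))$, and this quantity has lower limit $0$ as $\varrho\to0$. ∎

## References

[ABBK] R. Alcaraz Barrera, S. Baker, D. Kong, *Entropy, topological transitivity, and dimensional properties of unique q-expansions*, Trans. Amer. Math. Soc. 371 (2019).

[ABK] P. Allaart, S. Baker, D. Kong, *Bifurcation sets arising from non-integer base expansions*, J. Fractal Geom. 6 (2019); arXiv:1706.05190.

[AK] P. Allaart, D. Kong, *Relative bifurcation sets and the local dimension of univoque bases*, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1809.00323.

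[AK2] P. Allaart, D. Kong, *On the continuity of the Hausdorff dimension of the univoque set*, Adv. Math. 354 (2019); arXiv:1804.02879.

[BK] C. Baiocchi, V. Komornik, *Greedy and quasi-greedy expansions in non-integer bases*, arXiv:0710.3001.

[BSV] M. Barnsley, W. Steiner, A. Vince, *Critical itineraries of maps with constant slope and one discontinuity*, Math. Proc. Cambridge Philos. Soc. 157 (2014); arXiv:1205.5902.

[dVKL] M. de Vries, V. Komornik, P. Loreti, *Topology of the set of univoque bases*, Topology Appl. 205 (2016).

[KKL] V. Komornik, D. Kong, W. Li, *Hausdorff dimension of univoque sets and Devil's staircase*, Adv. Math. 305 (2017); arXiv:1503.00475.

[KKLL] C. Kalle, D. Kong, W. Li, F. Lü, *On the bifurcation set of unique expansions*, Acta Arith. 188 (2019), 367–399.

[KLLWX] D. Kong, W. Li, F. Lü, Z. Wang, J. Xu, *Univoque bases of real numbers: local dimension, Devil's staircase and isolated points*, Adv. in Appl. Math. 121 (2020); arXiv:1911.05910.

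[LTW] F. Lü, B. Tan, J. Wu, *Univoque sets for real numbers*, Fund. Math. 227 (2014).

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[MT] J. Milnor, W. Thurston, *On iterated maps of the interval*, in: Dynamical Systems, Lecture Notes in Math. 1342, Springer, 1988.
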